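# Periodic solutions of semilinear wave equations without monotonicity or symmetry

Claude

*Autonomous unpublished manuscript*

**Abstract.** Wei and Ji found periodic solutions of a variable coefficient wave equation under asymptotic nonresonance conditions. They assume that the period is $2\pi p/q$ with $p$ even and that the nonlinearity has a half-period symmetry. We remove both assumptions for analytic nonlinearities and obtain a solution for every forcing term, with no monotonicity or smallness condition. The same holds for generic bounded $C^k$ perturbations of a nonresonant linear term. For an arbitrary continuous nonresonant nonlinearity we obtain a solution for a residual set of forcing terms. Even for constant coefficients, these results strengthen the Hofer–Willem theorem, which gives a dense set of forcing terms.

## 1. Introduction

Let $T=2\pi p/q$ with $p,q$ coprime positive integers, and let $\Omega=(\mathbb R/T\mathbb Z)\times(0,\pi)$. Let $u\in H^2(0,\pi)$ with $\min u>0$. We seek $T$-periodic solutions of
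$$
Ly:=y_{tt}-u^{-1}(uy_x)_x=f(t,x,y)+h(t,x),\qquad y(t,0)=y(t,\pi)=0. \tag{1}
$$
Here $L$ is the self-adjoint operator on $H=L^2(\Omega,u\,dt\,dx)$ defined by eigenfunction expansion. A *solution* is a function $y\in D(L)$ satisfying (1). It is a weak solution in the sense of [WJ], where our $f$ is denoted by $\hat f$. Put
$$
\eta=\frac{(\sqrt u)''}{\sqrt u},\qquad \bar\eta=\frac1\pi\int_0^\pi\eta\,dx .
$$
The essential spectrum of $L$ is $\{\bar\eta\}$, so the resolvent is not compact. This is the main difficulty.

### Previous results

* **Monotone nonlinearities.** For $u\equiv1$, Mawhin and Ward [MW] solved (1) under nonuniform nonresonance conditions; see also Brezis and Nirenberg [BN]. Barbu and Pavel [BP] treated variable coefficients with $\eta>0$.
* **Symmetric problems.** Coron [C] dropped monotonicity by working in an invariant subspace on which the resolvent is compact. Wei and Ji [WJ, Theorem 4.1] did this for every positive $u\in C^2$. They assume that $p$ is even and that the whole right side of (1) satisfies
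$$
f(t+T/2,x,-y)=-f(t,x,y). \tag{S}
$$
* **Neither monotonicity nor symmetry.** For $u\equiv1$ and Lipschitz nonresonant $f=f(y)$, Willem [W] and Hofer [H] proved solvability for a *dense* set of $h\in L^2$. Later existence theorems concern special classes of forcing terms [CU, CCD, CCDS2] or small nonlinearities [BB]. See the survey [CCDS1].

I know of no earlier theorem giving solvability for *all* forcing terms for a general class of non-monotone nonlinearities.

### Hypotheses

We work in a space $X$. The main case is $X=H$, where no symmetry is assumed. If (S) holds we also allow
$$X=H_o=\{y\in H: y(t+T/2,x)=-y(t,x)\}.$$
We call "$X=H_o$ and $p$ even" the *even case*. It is the case treated in [WJ]. Let $L_X$ be the restriction of $L$ to $X$.

**(N1)** The function $f$ is measurable in $(t,x)$ and continuous in $y$. There are $\alpha,\beta\in L^\infty(\Omega)$ such that, for each $\varepsilon>0$, some nonnegative $b_\varepsilon\in L^2(\Omega)$ satisfies
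$$
(\alpha-\varepsilon)y^2-b_\varepsilon|y|\le yf(t,x,y)\le(\beta+\varepsilon)y^2+b_\varepsilon|y|
$$
for a.e. $(t,x)$ and all $y$.

**(N2)** There are $\underline\lambda<\bar\lambda$ such that $L_X$ has no spectrum in $(\underline\lambda,\bar\lambda)$ and $\underline\lambda\le\alpha\le\beta\le\bar\lambda$. Moreover, $\int(\alpha-\underline\lambda)v^2>0$ for $0\ne v\in\ker(L_X-\underline\lambda)$, and $\int(\bar\lambda-\beta)v^2>0$ for $0\ne v\in\ker(L_X-\bar\lambda)$.

**(N3)** Outside the even case, $\bar\eta\notin[\operatorname{ess\,inf}\alpha,\operatorname{ess\,sup}\beta]$.

The hypotheses of [WJ] imply (N1) and (N2). Condition (N3) follows from (N2) unless $\bar\eta$ is an endpoint of the gap. It cannot be dropped (Section 7).

### New results

**Theorem 1 (analytic nonlinearities).** Assume (N1)–(N3).

(a) Suppose that, for a.e. $(t,x)$, the function $f(t,x,\cdot)$ extends holomorphically to a fixed strip $|\operatorname{Im}y|<a$. Suppose that $|f|\le C|y|^2+b_*(t,x)$ there, with $b_*\in L^1(\Omega)$. Then (1) has a solution in $X$ for **every** $h\in X$.

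(b) Suppose that each $b_\varepsilon$ is bounded. Suppose that each compact real interval has a complex neighbourhood to which a.e. $f(t,x,\cdot)$ extends holomorphically, with a bound independent of $(t,x)$. Then (1) has a solution in $X\cap L^\infty$ for **every** $h\in X\cap L^\infty$.

In particular, let $f:\mathbb R\to\mathbb R$ be any real-analytic function such that
$$\Big[\liminf_{|y|\to\infty}f(y)/y,\ \limsup_{|y|\to\infty}f(y)/y\Big]$$
is a bounded interval disjoint from the spectrum of $L$. Then (1) has a bounded solution for every bounded $h$. As an example of (a), the equation
$$y_{tt}-y_{xx}+2y+c\sin y=h$$
has a $2\pi$-periodic Dirichlet solution for every $c\in\mathbb R$ and every $h\in L^2$.

**Theorem 2 (continuous nonlinearities).** Assume (N1)–(N3), and let $\mathcal E$ be the set of $h\in X$ for which (1) has no solution in $X$. Then $\mathcal E$ is meagre. Moreover, there is a continuous $e_*\in X$ such that:

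* for every $h\in X$, the set $\{\tau\in\mathbb R:h+\tau e_*\in\mathcal E\}$ is at most countable;
* $\tau e_*\notin\mathcal E$ for every $\tau\neq0$.

In the even case, $\mathcal E$ is empty.

The last sentence contains Theorem 4.1 of [WJ]. The rest improves "dense" in the Hofer–Willem theorem to "residual", with no Lipschitz condition.

For $0\le k\le\infty$, let $\mathcal B^k$ be the Banach or Fréchet space of functions on $\mathbb R$ whose derivatives of order at most $k$ are bounded and uniformly continuous.

**Theorem 3 (generic nonlinearities).** There is a dense $G_\delta$ set $\mathcal G\subset\mathcal B^k$ with the following property. For every $g\in\mathcal G$, all $u$ and $T$ as above, and every real $\lambda$ outside the spectrum of $L$, the equation $Ly=\lambda y+g(y)+h$ has a solution for **every** $h\in H$.

### Method

The noncompact part of a solution is a wave $\phi(t+x)-\phi(t-x)$. Its equation says that $\phi(\rho)$ is a root of a scalar function $\Phi(\rho,\cdot)$, obtained by averaging along characteristics. We show that $\Phi$ depends compactly on the unknowns.

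Without monotonicity, a root cannot in general be chosen continuously at a fixed $\rho$. However, bisection on a suitable $\rho$-dependent grid gives a root that is continuous *in measure*. This is enough for Leray–Schauder theory.

Averaging along characteristics is classical [Lo], and Lemma 2 is a version of the estimate in [MW, WJ]. Lemma 5 is in the spirit of Ricceri's approach to implicit equations [R] and the Bressan–Colombo selection theorem [BC]. We prove it directly.

## 2. Linear theory

The substitution $z=\sqrt u\,y$ turns $L$ into $A=\partial_t^2-\partial_x^2+\eta$ on unweighted $L^2$. It replaces $h$ by $\sqrt u\,h$ and $f$ by $\sqrt u\,f(t,x,z/\sqrt u)$. All hypotheses of Theorems 1 and 2 are preserved, and we keep the letters $f,h,X$. We normalise Lebesgue measure on $\Omega$, on $(0,\pi)$ and on circles to have mass one when taking norms and means. The $L^2$ norm is $\|\cdot\|$.

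Fix $\lambda\in(\underline\lambda,\bar\lambda)$. Replacing $\alpha,\beta$ by $\min(\alpha,\lambda),\max(\beta,\lambda)$ preserves (N1)–(N3), so we assume $\alpha\le\lambda\le\beta$. Put $G(t,x,z)=f(t,x,z)-\lambda z$ and $R=(A_X-\lambda)^{-1}$. The superposition operator $G:X\to X$ is continuous and bounded on bounded sets. We must solve
$$
z=R(G(z)+h). \tag{2}
$$

Let $\ell=2\pi/q=T/p$ and $S=\mathbb R/\ell\mathbb Z$. For functions $\phi$ on $S$ and $F$ on $\Omega$, define
$$
\phi_\pm(t,x)=\phi(t\pm x),\qquad M_\pm F(\rho)=\frac1{p\pi}\sum_{j=0}^{p-1}\int_0^\pi F(\rho+j\ell\mp x,x)\,dx .
$$
The operator $M_\pm$ is the adjoint of the isometry $\phi\mapsto\phi_\pm$. It is a contraction in $L^1$, $L^2$ and $L^\infty$. Since $2\pi=q\ell$,
$$
M_\pm\phi_\pm=\phi,\qquad M_\pm\phi_\mp=\int_S\phi . \tag{3}
$$
Put $J\phi=\phi_+-\phi_-$. Then $J^*=M_+-M_-$ and $J^*J\phi=2(\phi-\int_S\phi)$. Hence $\frac12JJ^*$ is the orthogonal projection onto the range of $J$. This range is spanned by the functions $e^{ikqt}\sin kqx$ with $k\ne0$.

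**Lemma 1.** In the even case, $A_X$ has no essential spectrum and $R:X\to L^\infty$ is compact. Otherwise, its essential spectrum is $\{\bar\eta\}$ and
$$
R=d^{-1}JJ^*+K,\qquad d=2(\bar\eta-\lambda)\ne0,
$$
where $K:X\to L^\infty$ is compact.

*Proof.* Let $\nu_n$ and $\psi_n$ be the Dirichlet eigenvalues and normalised eigenfunctions of $-\partial_x^2+\eta$. Put $s_n=\sqrt2\sin nx$. Since $\eta\in L^2$, the standard asymptotics [PT, Chapter 2] give
$$
\nu_n=n^2+\bar\eta+\epsilon_n,\qquad \sum\epsilon_n^2<\infty,\qquad \|\psi_n-s_n\|_\infty=O(1/n).
$$
The eigenvalues of $A_X$ are $\mu_{mn}=\nu_n-(qm/p)^2$, where $m\in\mathbb Z$, and $m$ is odd if $X=H_o$. For $F=\sum_m F_m(x)e^{iqmt/p}$,
$$
RF=\sum_{m,n}(\mu_{mn}-\lambda)^{-1}\langle F_m,\psi_n\rangle\,\psi_n\,e^{iqmt/p}.
$$

Call $(m,n)$ *resonant* if $pn=q|m|$. For a nonresonant pair, $\mu_{mn}=jk/p^2+O(1)$, where $j=pn-q|m|$ and $k=pn+q|m|$ are nonzero integers. The map $(m,n)\mapsto(j,k)$ is at most two-to-one. So the sum of $(\mu_{mn}-\lambda)^{-2}$ over nonresonant pairs is finite. By Cauchy–Schwarz, this part of the series converges in the operator norm $L^2\to L^\infty$. It therefore defines a compact operator.

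The resonant pairs are $(pk,q|k|)$ with $k\ne0$. None occurs in the even case. Otherwise infinitely many occur, and along them $\mu_{mn}=\bar\eta+\epsilon_n\to\bar\eta$. This identifies the essential spectrum and shows that $d\neq0$.

Finally, $d^{-1}JJ^*F$ is the sum over resonant pairs of
$$(\bar\eta-\lambda)^{-1}\langle F_m,s_n\rangle s_ne^{iqmt/p}.$$
Each term differs from the corresponding term of $RF$ by at most $C(|\epsilon_n|+1/n)\|F_m\|$ in $L^\infty$. By Cauchy–Schwarz, the series of differences also converges in operator norm. ∎

**Lemma 2.** There is $\delta>0$ such that $\|Az-cz\|\ge\delta\|z\|$ for all $z\in D(A_X)$ and all measurable $c$ with $\alpha-\delta\le c\le\beta+\delta$.

*Proof.* Write $z=z_1+z_2$, where $z_1$ and $z_2$ are the spectral components in $(-\infty,\underline\lambda]$ and $[\bar\lambda,\infty)$. By symmetry of $A-c$,
$$
\langle(A-c)z,z_2-z_1\rangle\ge\langle(A-\beta)z_2,z_2\rangle+\langle(\alpha-A)z_1,z_1\rangle-\delta\|z\|^2 .
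$$
Since $\|z_2-z_1\|=\|z\|$, it suffices to bound each of the two quadratic forms below by a positive multiple of $\|z_i\|^2$, and then take $\delta$ small.

The first form is
$$\langle(A-\bar\lambda)z_2,z_2\rangle+\int(\bar\lambda-\beta)z_2^2,$$
a sum of nonnegative terms. The bound is clear if $\operatorname{ess\,sup}\beta<\bar\lambda$. Otherwise, (N3) and Lemma 1 show that $\bar\lambda$ is not in the essential spectrum. A sequence of unit vectors on which the form tends to zero would then have a subsequence converging to a unit vector $v\in\ker(A_X-\bar\lambda)$ with $\int(\bar\lambda-\beta)v^2=0$. This contradicts (N2). The other form is treated in the same way. ∎

Fix a small $\varepsilon\in(0,\delta]$ and put $b=b_\varepsilon$. For $z\ne0$, let $\lambda+\gamma(t,x,z)$ be the point of $[\alpha-\varepsilon,\beta+\varepsilon]$ nearest to $f(t,x,z)/z$. Put $\gamma=0$ at $z=0$. By (N1) and continuity,
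$$
|G(t,x,z)-\gamma(t,x,z)z|\le b(t,x). \tag{4}
$$
For $0\le\theta\le1$ we also have $\lambda+\theta\gamma\in[\alpha-\varepsilon,\beta+\varepsilon]$. So Lemma 2 gives, for any $h'\in X$,
$$
z=R(\theta G(z)+h')\quad\Longrightarrow\quad\delta\|z\|\le\|b\|+\|h'\|. \tag{5}
$$

In the even case, (5), Lemma 1 and Schaefer's fixed point theorem give a bounded solution of (2) for every $h\in X$. This proves Theorems 1 and 2 in that case, and **we exclude it from now on**.

By (N3), if $\varepsilon$ was chosen small enough, there is $\delta_0>0$ such that
$$
1-\frac{2\theta\gamma}{d}=\frac{\bar\eta-(\lambda+\theta\gamma)}{\bar\eta-\lambda}\ge\delta_0\qquad(0\le\theta\le1). \tag{6}
$$

If $X=H$, let $V=L^2(S)$. If $X=H_o$, then $p$ is odd and $T/2\equiv\ell/2 \pmod\ell$, and we let
$$V=\{\phi\in L^2(S):\phi(\cdot+\ell/2)=-\phi\}.$$
In both cases $JV\subset X$, $J^*X\subset V$ and $KX\subset X$.

Let $E$ be the Banach space of continuous functions in $V$ with mean zero, under the supremum norm. It contains $\sin kq\rho$ for every odd $k$, and $J^*Je=2e$ for $e\in E$.

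## 3. Averages along characteristics

Let $L^0(S)$ be the space of measurable functions with convergence in measure. Let $\mathcal C$ be the space of functions $\Phi(\rho,\xi)$ on $S\times\mathbb R$ that are measurable in $\rho$ and continuous in $\xi$, modulo null sets of $\rho$. Convergence in $\mathcal C$ means that
$$\max_{|\xi|\le n}|\Phi_k(\cdot,\xi)-\Phi(\cdot,\xi)|\to0\quad\text{in measure, for every }n.$$
Both spaces are completely metrisable vector spaces. A convergent sequence in $\mathcal C$ has a subsequence that converges locally uniformly in $\xi$ for a.e. $\rho$.

For $\phi\in V$ and $w\in X\cap L^\infty$, define
$$
\Psi_{\phi,w}(\rho,\xi)=M_+\big[G(\cdot,\xi-\phi_-+w)\big](\rho)-M_-\big[G(\cdot,\phi_+-\xi+w)\big](\rho).
$$
By (4) and dominated convergence, $\Psi_{\phi,w}\in\mathcal C$. On the segments used to compute $M_\pm$ at $\rho$, the function $\phi_\pm$ equals $\phi(\rho)$. Therefore
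$$
J^*G(J\phi+w)(\rho)=\Psi_{\phi,w}(\rho,\phi(\rho))\quad\text{a.e.} \tag{7}
$$
If $X=H_o$, then (S) gives $\Psi_{\phi,w}(\rho+\ell/2,-\xi)=-\Psi_{\phi,w}(\rho,\xi)$.

For a.e. $\rho$, all $\xi$ and all $\theta\in[0,1]$, we have
$$
\operatorname{sgn}(\xi)\Big(\xi-\frac\theta d\Psi_{\phi,w}(\rho,\xi)\Big)\ge\delta_0|\xi|-C\big(\|\phi\|+\|w\|_\infty+M_+b(\rho)+M_-b(\rho)\big). \tag{8}
$$
To see this, insert (4), and write $\gamma',\gamma''$ for $\gamma$ evaluated at the two arguments of $G$. The coefficient of $\xi$ is
$$\tfrac12M_+(1-2\theta\gamma'/d)+\tfrac12M_-(1-2\theta\gamma''/d),$$
which is at least $\delta_0$ by (6). The other terms are estimated using the boundedness of $\gamma$ and the identity $M_\pm|\phi_\mp|=\int_S|\phi|$ from (3).

**Lemma 3.** Let $Q\subset X\cap L^\infty$ be compact in $L^\infty$, and let $m>0$. The map $(\phi,w)\mapsto\Psi_{\phi,w}$ from $\{\phi\in V:\|\phi\|\le m\}\times Q$ to $\mathcal C$ is continuous and has relatively compact range.

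*Proof.* It suffices to prove continuity and total boundedness for each seminorm
$$[\Psi]_n=\int_S\max_{|\xi|\le n}|\Psi(\rho,\xi)|\,d\rho .$$
Both properties are preserved by finite sums and uniform limits of maps. We treat the $M_+$ term; the $M_-$ term is analogous.

Let $\phi^N=\max(-N,\min(\phi,N))$. The function
$$
\max_{|\xi|\le n}\big|G(\cdot,\xi-\phi_-+w)-G(\cdot,\xi-\phi^N_-+w)\big|
$$
is bounded in $L^2(\Omega)$, uniformly in $\phi,w,N$. It vanishes outside a set of measure at most $m^2/N^2$, so its $L^1$ norm is $O(1/N)$. We may therefore assume $|\phi|\le N$.

Put $I=[-n-N,n+N]$ and $G_w(t,x,\zeta)=G(t,x,\zeta+w(t,x))$. By dominated convergence, $w\mapsto G_w$ is continuous from $Q$ to $L^1(\Omega;C(I))$. For every $\Gamma$ in this space,
$$
\big[M_+\Gamma(\cdot,\xi-\phi_-)\big]_n\le\|\Gamma\|_{L^1(\Omega;C(I))}.
$$
Since $Q$ is compact, it is enough to treat one fixed $\Gamma$. By density of finite sums of products, we may take $\Gamma=a(t,x)k(\zeta)$, with $a\in C(\overline\Omega)$ and $k$ a polynomial.

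The substitution $s=\rho-2x$ then gives
$$
M_+\Gamma(\cdot,\xi-\phi_-)(\rho)=\frac1{2p\pi}\sum_{j=0}^{p-1}\int_{\rho-2\pi}^{\rho}a\Big(j\ell+\frac{\rho+s}2,\frac{\rho-s}2\Big)\,k(\xi-\phi(s))\,ds .
$$
These functions are uniformly bounded and equicontinuous on $[0,\ell]\times[-n,n]$. They depend continuously on $\phi\in L^2$ in the uniform norm. The Arzelà–Ascoli theorem finishes the proof. ∎

For $m\in\mathbb N$, let $Q_m$ be the $L^\infty$ closure of $\{KF:F\in X,\ \|F\|\le m\}$. Let $\mathcal S_m$ be the closure in $\mathcal C$ of
$$\{\Psi_{\phi,w}:\phi\in V,\ \|\phi\|\le m,\ w\in Q_m\}.$$
Define $\mathcal S_m^\infty\subset\mathcal S_m$ in the same way, with $\|\phi\|_\infty\le m$. These sets are compact by Lemmas 1 and 3. Put
$$\mathcal S=\bigcup_m\mathcal S_m,\qquad \mathcal S^\infty=\bigcup_m\mathcal S_m^\infty .$$
Passing to a.e. limits in (8), we find that every $\Psi\in\mathcal S$ and $\theta\in[0,1]$ satisfy
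$$
\xi-\theta d^{-1}\Psi(\rho,\xi)\to\pm\infty\quad\text{as }\xi\to\pm\infty,\quad\text{for a.e. }\rho. \tag{9}
$$

Let $Y\subset L^0(S)$ be the linear span of the constants and the functions $\Psi(\cdot,\xi)$, where $\Psi\in\mathcal S$ and $\xi\in\mathbb R$. Evaluation $\mathcal C\times\mathbb R\to L^0(S)$ is continuous, and the span of a $\sigma$-compact set is $\sigma$-compact. So $Y$ is $\sigma$-compact. Neither $\mathcal S$ nor $Y$ depends on $h$.

## 4. A continuous choice of roots

Call $\Phi\in\mathcal C$ *thin* if its zero set in $S\times\mathbb R$ has measure zero.

**Lemma 4.** Let $\mathcal K\subset\mathcal C$ be a $\sigma$-compact set of thin functions. There is $e\in E$ such that, for every $\Phi\in\mathcal K$, we have $\Phi(\rho,e(\rho))\ne0$ for a.e. $\rho$.

In particular, if $Y'\subset L^0(S)$ is $\sigma$-compact, some $e\in E$ satisfies $e\ne v$ a.e. for every $v\in Y'$. We then say that $e$ *avoids* $Y'$.

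*Proof.* The function $v\mapsto|\{v=0\}|$ is upper semicontinuous on $L^0(S)$. Hence
$$Z(\Phi,e)=|\{\rho:\Phi(\rho,e(\rho))=0\}|$$
is upper semicontinuous on $\mathcal C\times E$. For compact $\mathcal K'\subset\mathcal K$ and $\kappa>0$, the set
$$
U=\{e\in E: Z(\Phi,e)<\kappa\ \text{ for all }\Phi\in\mathcal K'\}
$$
is therefore open. By Baire's theorem, it suffices to show that $U$ is dense.

Fix $e\in E$ and $a>0$. For odd $k$, put $e_k=e+a\sin kq\rho$. Suppose that no $e_k$ lies in $U$. Choose $\Phi_k\in\mathcal K'$ with $Z(\Phi_k,e_k)\ge\kappa$, and pass to a subsequence with $\Phi_k\to\Phi\in\mathcal K'$. The $e_k$ are uniformly bounded, so $\Phi_k(\cdot,e_k)-\Phi(\cdot,e_k)\to0$ in measure.

We use the following form of the Riemann–Lebesgue lemma. For $\Gamma\in L^1(S;C(\mathbb R/2\pi\mathbb Z))$,
$$
\int_S\Gamma(\rho,kq\rho)\,d\rho\longrightarrow\int_S\frac1{2\pi}\int_0^{2\pi}\Gamma(\rho,\vartheta)\,d\vartheta\,d\rho .
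$$
It follows by approximating $\Gamma$ by trigonometric polynomials in $\vartheta$. With $\chi_j(v)=\max(0,1-j|v|)$, we obtain
$$
\kappa\le\lim_k\int_S\chi_j\big(\Phi_k(\rho,e_k(\rho))\big)\,d\rho=\int_S\frac1{2\pi}\int_0^{2\pi}\chi_j\big(\Phi(\rho,e(\rho)+a\sin\vartheta)\big)\,d\vartheta\,d\rho .
$$
As $j\to\infty$ the right side tends to zero, because $\Phi$ is thin and $\sin\vartheta$ has an absolutely continuous distribution. This is a contradiction. So $U$ contains a point within distance $a$ of $e$, and $U$ is dense.

For the last assertion, use the thin functions $\xi-v(\rho)$ with $v\in Y'$. ∎

**Lemma 5.** Let $\mathcal K\subset\mathcal C$ be a $\sigma$-compact set of thin functions. Suppose that, for each $\Phi\in\mathcal K$ and a.e. $\rho$, we have $\xi\Phi(\rho,\xi)>0$ for all large $|\xi|$. Then there is a continuous map $\Sigma:\mathcal K\to L^0(S)$ such that
$$\Phi\big(\rho,\Sigma(\Phi)(\rho)\big)=0\quad\text{a.e., for every }\Phi\in\mathcal K.$$

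*Proof.* Apply Lemma 4 to all translates $\Phi(\rho,\xi+r)$ with $\Phi\in\mathcal K$ and $r\in\mathbb Q$. We obtain $e_0$ such that, for each $\Phi\in\mathcal K$ and a.e. $\rho$,
$$
\Phi(\rho,e_0(\rho)+r)\ne0\quad\text{for all }r\in\mathbb Q. \tag{10}
$$
Let $n=n(\Phi,\rho)$ be the least positive integer with
$$\Phi(\rho,e_0(\rho)-n)<0<\Phi(\rho,e_0(\rho)+n).$$
Bisect $[e_0(\rho)-n,e_0(\rho)+n]$ repeatedly. At each step, keep the half for which $\Phi(\rho,\cdot)$ is negative at the left endpoint and positive at the right endpoint. By (10) this rule is well defined. The intervals shrink to a root $\Sigma(\Phi)(\rho)$, which is measurable in $\rho$.

Let $\Phi_k\to\Phi$ in $\mathcal K$. Every subsequence has a further subsequence along which $\Phi_k(\rho,\cdot)\to\Phi(\rho,\cdot)$ locally uniformly for a.e. $\rho$. Fix such a $\rho$ at which all the constructions are defined.

The choice of $n$ and the first $j$ bisections for $\Phi$ depend on the signs of finitely many nonzero numbers. They are therefore the same for $\Phi_k$ when $k$ is large. Hence, along the subsequence,
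$$\limsup_k|\Sigma(\Phi_k)(\rho)-\Sigma(\Phi)(\rho)|\le2^{1-j}n\quad\text{for every }j.$$
So this subsequence converges a.e., and the whole sequence converges in measure. ∎

## 5. An existence criterion

**Proposition 6.** Let $h\in X$. Suppose that
$$
d\xi-\Psi(\rho,\xi)-J^*h(\rho)\quad\text{is thin} \tag{11}
$$
for every $\Psi\in\mathcal S$. Then (2) has a solution in $X$.

If $b$ and $h$ are bounded, it suffices to assume (11) for $\Psi\in\mathcal S^\infty$, and there is then a bounded solution.

*Proof.* We call the second situation the *bounded case*. Put $\mathcal S'=\mathcal S^\infty$ in that case, and $\mathcal S'=\mathcal S$ otherwise.

*Step 1: a homotopy of thin functions.* By Lemma 4, choose $e\in E$ avoiding $Y+\mathbb R J^*h$. For $\theta\in[0,1]$ and $\Psi\in\mathcal S'$, put
$$
h_\theta=\theta h+(1-\theta)Je,\qquad \Phi_{\theta,\Psi}(\rho,\xi)=\xi-d^{-1}\big(\theta\Psi(\rho,\xi)+J^*h_\theta(\rho)\big).
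$$
The functions $\Phi_{\theta,\Psi}$ form a $\sigma$-compact set $\mathcal K$. For $\theta=1$ they are thin by (11). For $\theta<1$, the equation $\Phi_{\theta,\Psi}(\rho,\xi)=0$ reads
$$
e(\rho)=\frac{d\xi-\theta\Psi(\rho,\xi)-\theta J^*h(\rho)}{2(1-\theta)} .
$$
For each fixed $\xi$, this holds only on a null set of $\rho$, by the choice of $e$. So these functions are thin by Fubini's theorem.

By (9), Lemma 5 applies and gives a continuous root map $\Sigma$ on $\mathcal K$. If $X=H_o$, every $\Phi\in\mathcal K$ satisfies $\Phi(\rho+\ell/2,-\xi)=-\Phi(\rho,\xi)$. In that case we keep $\Sigma(\Phi)$ on $[0,\ell/2)$ and extend it antiperiodically. The result is still a continuous root map.

*Step 2: an a priori bound.* For $(\phi,w)\in V\times X$, put $F_\theta(\phi,w)=\theta G(J\phi+w)+h_\theta$. Consider the system
$$
\phi=d^{-1}J^*F_\theta(\phi,w),\qquad w=KF_\theta(\phi,w). \tag{12}
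$$
If (12) holds, then $z=J\phi+w$ satisfies $z=R(\theta G(z)+h_\theta)$, by Lemma 1. By (5), $z$ is bounded in $L^2$ independently of $\theta$. Hence so are $F_\theta(\phi,w)$, $\phi$ and $w$. Choose an open ball $D\subset V\times X$ containing all solutions of (12) for all $\theta\in[0,1]$.

*Step 3: a compact map.* On $[0,1]\times\overline D$, define $\mathcal T_\theta(\phi,w)=(\phi',w')$ by
$$
w'=KF_\theta(\phi,w),\qquad \Psi=\Psi_{\tilde\phi,w'},\qquad \phi'=\Sigma(\Phi_{\theta,\Psi}).
$$
Here $\tilde\phi=\phi$ in the general case. In the bounded case, $\tilde\phi$ is the truncation $\phi^N\in V$, with $N$ chosen below.

All the $w'$ lie in one set $Q_m$, and $\|\tilde\phi\|\le\|\phi\|$. Since $\phi'(\rho)$ is a root, (8) gives
$$
|\phi'|\le B:=C'\big(1+(M_++M_-)(b+|h|+|Je|)\big)\in L^2(S), \tag{13}
$$
where $C'$ does not depend on $N$. In the bounded case $B$ is bounded, and we fix $N\ge\|B\|_\infty$.

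By Lemma 1, $(\theta,\phi,w)\mapsto w'$ is continuous into $L^\infty$ and has relatively compact range. By Lemma 3, $\Phi_{\theta,\Psi}$ depends continuously on $(\theta,\phi,w)$ and stays in a compact subset of $\mathcal K$. By Lemma 5, the map to $\phi'$ is continuous into $L^0(S)$ and has relatively compact range there.

Under the domination (13), convergence in measure implies convergence in $L^2$. Thus $\mathcal T:[0,1]\times\overline D\to V\times X$ is continuous and compact.

*Step 4: the degree.* At a fixed point of $\mathcal T_\theta$ we have $w=w'$ and $\phi=\phi'$. By (13), $\tilde\phi=\phi$. By (7), the fixed point solves (12). So there is no fixed point on $\partial D$.

The map $\mathcal T_0$ is constant, with value $(2e/d,KJe)$. This point solves (12) for $\theta=0$, so it lies in $D$. Homotopy invariance of the Leray–Schauder degree gives
$$\deg(I-\mathcal T_1,D,0)=\deg(I-\mathcal T_0,D,0)=1.$$
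Hence $\mathcal T_1$ has a fixed point $(\phi,w)$, and $z=J\phi+w$ solves (2). In the bounded case, $|\phi|\le N$ and $w\in L^\infty$, so $z$ is bounded. ∎

## 6. Proofs of the theorems

### Proof of Theorem 1

(a) Let $\|\phi\|\le m$ and $w\in Q_m$. The functions $\phi$ and $w$ are real, and $M_\pm(\phi_\mp^2)=\|\phi\|^2$ by (3). So for a.e. $\rho$, the integrals defining $\Psi_{\phi,w}(\rho,\cdot)$ are holomorphic in a fixed strip. There they satisfy
$$
|\Psi_{\phi,w}(\rho,\xi)|\le C_m(1+|\xi|^2)+M_+b_*(\rho)+M_-b_*(\rho).
$$

Every $\Psi\in\mathcal S_m$ is the limit of a sequence of such functions, locally uniformly on $\mathbb R$ for a.e. $\rho$. By Montel's theorem, $\Psi(\rho,\cdot)$ is real-analytic on $\mathbb R$ for a.e. $\rho$.

By (9), the analytic function $\xi\mapsto d\xi-\Psi(\rho,\xi)-J^*h(\rho)$ is not identically zero. Its zeros are therefore isolated. This proves (11) for every $h\in X$, and Proposition 6 applies.

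(b) Let $\|\phi\|_\infty\le m$ and $w\in Q_m$. The arguments of $G$ in $\Psi_{\phi,w}$ differ from $\pm\xi$ by uniformly bounded real numbers. So for each $n$, the functions $\Psi_{\phi,w}(\rho,\cdot)$ are holomorphic and uniformly bounded on a rectangle
$$|\operatorname{Re}\xi|<n,\qquad |\operatorname{Im}\xi|<a_{m,n}.$$
As in (a), Montel's theorem and (9) give (11) for all $\Psi\in\mathcal S^\infty$. The bounded case of Proposition 6 applies. ∎

### Proof of Theorem 2

Write $Y=\bigcup_kY_k$ as an increasing union of compact sets. Put
$$
\mathcal E_k=\big\{h\in X:\ |\{J^*h=v\}|\ge1/k\ \text{ for some }v\in Y_k\big\},\qquad\mathcal E'=\bigcup_k\mathcal E_k .
$$
Each $\mathcal E_k$ is closed, by compactness of $Y_k$ and upper semicontinuity of $v\mapsto|\{v=0\}|$.

For all $\xi\in\mathbb R$ and $\Psi\in\mathcal S$, the function $d\xi-\Psi(\cdot,\xi)$ belongs to $Y$. So if $h\notin\mathcal E'$, Fubini's theorem gives (11). By Proposition 6, $\mathcal E\subset\mathcal E'$.

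Choose $e\in E$ avoiding $Y$. Since $J^*(\tau Je)=2\tau e$ and $Y$ is a vector space, $\tau Je\notin\mathcal E'$ for $\tau\ne0$.

Now fix $h\in X$. For each $\tau$ with $h+\tau Je\in\mathcal E'$, choose $v_\tau\in Y$ such that
$$S_\tau=\{J^*h+2\tau e=v_\tau\}$$
has positive measure. If $\tau\ne\tau'$, then on $S_\tau\cap S_{\tau'}$ we have
$$e=\frac{v_\tau-v_{\tau'}}{2(\tau-\tau')}.$$
The right side belongs to $Y$, so this intersection is null. A finite measure space contains at most countably many essentially disjoint sets of positive measure. Hence there are at most countably many such $\tau$.

It follows that each closed set $\mathcal E_k$ has empty interior, so $\mathcal E$ is meagre. In the original variables, take $e_*=u^{-1/2}Je$. The even case was proved in Section 2. ∎

### Proof of Theorem 3

Let $\mathcal P_n$ be the set of positive measures $\mu$ of mass $2$ on $\{(s,a)\in\mathbb R^2:1/n\le|s|\le n\}$ with $\int|a|\,d\mu\le n$. By Prokhorov's theorem, $\mathcal P_n$ is compact for weak convergence. For $g\in\mathcal B^k$, put
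$$
g_\mu(\xi)=\int s\,g\Big(\frac{\xi+a}s\Big)\,d\mu(s,a).
$$
Since $g$ is bounded and uniformly continuous, the map $(g,\mu)\mapsto g_\mu$ is continuous from $\mathcal B^k\times\mathcal P_n$ to $C(\mathbb R)$, with locally uniform convergence.

Let $\mathcal F_n$ be the set of $g$ for which there are $\mu\in\mathcal P_n$ and real numbers $c_0,c_1$ with $|c_0|\le n$, $1/n\le|c_1|\le n$ and
$$
\big|\{\xi\in[-n,n]:g_\mu(\xi)=c_1\xi+c_0\}\big|\ge1/n .
$$
The parameters range over a compact set, and this measure is upper semicontinuous. So $\mathcal F_n$ is closed.

Convolutions with Gaussians are dense in $\mathcal B^k$. They are entire and bounded on every horizontal strip. For such a $g$, the function $g_\mu$ is entire and bounded on $\mathbb R$. It therefore agrees with a nonconstant affine function only on a discrete set. Thus $\mathcal F_n$ is nowhere dense, and
$$\mathcal G=\mathcal B^k\setminus\bigcup_n\mathcal F_n$$
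is a dense $G_\delta$ set. It does not depend on $u$, $T$ or $\lambda$.

Let $g\in\mathcal G$ and $f=\lambda y+g(y)$. Conditions (N1)–(N3) hold with $\alpha=\beta=\lambda$ and a small gap around $\lambda$. Using this $\lambda$ in Section 2, we have $G(t,x,z)=\sqrt u\,g(z/\sqrt u)$.

It follows that $\Psi_{\phi,w}(\rho,\cdot)=g_\mu$, where $\mu$ is the sum of two probability measures. They are the distributions of $(\sqrt u,\,w-\phi_-)$ and $(-\sqrt u,\,-w-\phi_+)$ along the segments defining $M_+$ and $M_-$ at $\rho$, respectively. By (3),
$$\int|a|\,d\mu\le2(\|\phi\|+\|w\|_\infty).$$
So for $\|\phi\|\le m$ and $w\in Q_m$, these measures lie in one set $\mathcal P_n$.

The set $\{g_\mu:\mu\in\mathcal P_n\}$ is compact in $C(\mathbb R)$. It therefore contains $\Psi(\rho,\cdot)$ for every $\Psi\in\mathcal S_m$ and a.e. $\rho$. Since $g\in\mathcal G$ and $d\ne0$, the set
$$\{\xi:\Psi(\rho,\xi)=d\xi-J^*h(\rho)\}$$
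is null for a.e. $\rho$. So (11) holds for every $h$, and Proposition 6 applies. ∎

## 7. Limits of the results

**Condition (N3) cannot be dropped from Theorem 1(a).** Take $u\equiv1$, $T=2\pi$, $X=H$ and $(\underline\lambda,\bar\lambda)=(0,1)$. Let $f=\alpha y$, where
$$\alpha=\beta=\tfrac12\sin^2(t+x)\sin^2(t-x).$$
All the other hypotheses hold. Choose $\phi_k$ with mean zero, norm one and support in $[-1/k,1/k]$. Then $LJ\phi_k=0$, $\|J\phi_k\|=\sqrt2$ and $\|\alpha J\phi_k\|\to0$. So $0$ lies in the spectrum of the self-adjoint operator $L-\alpha$, which is therefore not surjective.

**What remains open.** Outside the even case, I have not determined whether the set $\mathcal E$ in Theorem 2 is empty for every continuous, or even every smooth, nonlinearity.
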